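# Triple product sets in dense subsets of amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every subset of an infinite amenable group with positive upper density along a two-sided Følner sequence contains a product $BCD$ of three infinite sets. This answers a question of Kra, Moreira, Richter and Robertson. The proof uses averaging on separated scales and needs no structure theorem for measure-preserving systems.

## 1. Introduction

Erdős conjectured that every set of integers of positive density contains a sum of two infinite sets. The best previous results on this problem and its extensions are the following.

- **Two factors, all countable amenable groups.** After partial results in [5], Moreira, Richter and Robertson [13, Theorem 1.3] found a product $BC$ of infinite sets in every set of positive upper density along a two-sided Følner sequence.
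- **More factors, abelian groups.** Kra, Moreira, Richter and Robertson [9] found $B_1+\dots+B_k$ in dense subsets of $\mathbb N$. Ackelsberg and Jamneshan [1] treated $k=3$ in countable abelian groups with $[G:6G]<\infty$. Li and Su [12], and independently Ackelsberg, Jamneshan and Shalom [2], treated every $k$ in every countably infinite abelian group.
- **Ordered products.** Charamaras and Mountakis [3] found sets $\{tb_ib_j:i<j\}$ in several classes of amenable groups.

Kra, Moreira, Richter and Robertson asked whether three factors can be found in an arbitrary amenable group [10, Question 5.19]. The question is recorded as open, with this numbering, in [2] (November 2026). We answer it.

**Theorem 1.** *Let $G$ be an infinite discrete group, let $m$ be a two-sided invariant mean on $G$, and let $A\subseteq G$ satisfy $m(1_A)>0$. Then there are infinite sets $B,C,D\subseteq G$ such that*
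$$bcd\in A\qquad\text{for all } b\in B,\ c\in C,\ d\in D.$$

If $A$ has positive upper density along a two-sided Følner sequence, a suitable ultralimit of the Følner averages is such a mean. The group need not be countable. Two-sidedness cannot be dropped (Section 8). We do not settle the case of four or more factors, which is also asked in [2].

### Method and credits

Our starting point is the averaging argument of Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg [6, Lemma 2.2]. They take two Følner approximations, the second so large that it is invariant under every element of the first. The small variable then acts on the large one by measure-preserving maps, and a double average can be computed in two ways.

We express this separation of scales by iterated means. Three infinite sets force us to use three scales in all six orders, and iterated means do not commute in general. We prove three interchange identities and use them to glue the different orders into one probability space. The sets are then chosen greedily.

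Two of the identities come from the theory of box seminorms and dual functions, due to Host and Kra [8] and Host [7]; see [4] for amenable groups. We give direct proofs. The greedy step uses positivity of conditional expectations, as in [11] and [12]. The main new ingredients are the couplings in Propositions 6 and 9.

## 2. Conventions

Fix $G$, $m$ and $A$ as in Theorem 1. We write $m_g$ for the mean in the variable $g$. In $m_bm_c$, the mean in $c$ is taken first. Since $G$ is infinite, $m$ vanishes on finite sets. Functions are real and bounded, and families of functions are uniformly bounded, unless stated otherwise.

**Probability spaces.** We use a probability space only through its algebra $L^\infty$ and its integral. Maps and actions are understood at this level, and point notation is shorthand. No separability is assumed. A *factor* is a sub-$\sigma$-algebra modulo null sets.

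The *joint law* of several factors is the collection of integrals $\int f_1\cdots f_n$, with one function from each factor. It determines the factor they generate up to canonical isomorphism. To compare joint laws, it suffices to take each $f_i$ from a generating set that contains $1$ and is closed under products.

Two spaces with a common factor $\mathcal C$ can be *glued over* $\mathcal C$. This means forming the relatively independent joining
$$\int f\otimes f'=\int \mathbb E(f\mid\mathcal C)\,\mathbb E(f'\mid\mathcal C).$$
Actions that preserve $\mathcal C$ and agree on it extend to the glued space. We often use the fact that
$$f\ge0\quad\Longrightarrow\quad \mathbb E(f\mid\mathcal C)>0\ \text{ a.e. on }\{f>0\}.\tag{1}$$

A *bisystem* is a probability space with commuting left and right measure-preserving actions of $G$, written $y\mapsto gyh$. We write $f\circ g$ for $y\mapsto f(gy)$.

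**Means of vectors.** The mean of a bounded family in a Hilbert space is defined weakly. Thus
$$m_bm_c\langle u_b,v_c\rangle=\langle m_bu_b,m_cv_c\rangle=m_cm_b\langle u_b,v_c\rangle.\tag{2}$$
If $\pi$ is a left or right unitary action and $P$ is the projection onto its invariant vectors, then
$$m_g\,\pi(g)v=m_g\,\pi(g^{-1})v=Pv.\tag{3}$$
Indeed, both means are invariant and have the same inner products with invariant vectors as $v$.

**Adjoining a variable.** For a probability space $Y$, let $\widehat Y$ be the probability space given by the Gelfand–Riesz representation of the algebra of families $u=(u_g)_{g\in G}$ in $L^\infty(Y)$, with integral
$$\int_{\widehat Y}u=m_g\int_Yu_g.$$
We say that $\widehat Y$ is obtained by *adjoining the variable* $g$. Families are dense in $L^2(\widehat Y)$, and constant families make $Y$ a factor of $\widehat Y$. Actions on $Y$ lift termwise. If $W$ is a factor of $Y$, then $\widehat W$ is a factor of $\widehat Y$, and
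$$\mathbb E(u\mid\widehat W)_g=\mathbb E(u_g\mid W).\tag{4}$$

Let $X$ be the space obtained by adjoining a variable to a point, that is, the space of $(\ell^\infty(G),m)$. Translations make $X$ a bisystem. Every $\widehat Y$ has $X\times Y$ as a factor.

## 3. Three interchange identities

An *edge family* on a bisystem $Y$ is a family of the form
$$V_d(y)=F(y)F'(yd),\qquad F,F'\in L^\infty(Y).$$
Tensor products of edge families are edge families.

**Lemma 2.** *Let $V$ be an edge family, and let $\lambda_d$ be uniformly bounded linear functionals on $L^2(Y)$. Then*
$$m_gm_d\,\lambda_d(V_d\circ g)=m_dm_g\,\lambda_d(V_d\circ g).$$
*The same holds with $V_d\circ g^{-1}$ in place of $V_d\circ g$.*

*Proof.* We use complex functions in this proof. Adjoin $d$ to $Y$. On $L^2(\widehat Y)$, let $\widehat P$ be the projection onto the vectors invariant under the termwise left action. Let $P$ be termwise conditional expectation onto the left-invariant factor of $Y$. By (4), $P$ is an orthogonal projection, and its range lies in that of $\widehat P$.

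By (3), the two sides of the identity are the values of the bounded functional $u\mapsto m_d\lambda_d(u_d)$ at $\widehat PV$ and at $PV$. So it suffices to show that $\widehat PV=PV$.

By polarization we may assume that $V_d(y)=f(y)\overline{f(yd)}$. Put
$$q(g,d)=\int \overline{f(y)}\,f(gy)\,f(yd)\,\overline{f(gyd)}\,dy.$$
Then
$$m_dm_g\,q=\|PV\|^2\le\|\widehat PV\|^2=m_gm_d\,q.$$
The expression $q$ is symmetric in the two actions, so the reverse inequality also holds. The norms are therefore equal, and $\widehat PV=PV$. ∎

**Lemma 3.** *Let $Y$ be a bisystem, let $(u_b)$ and $(v_c)$ be families in $L^\infty(Y)$, and let $F\in L^\infty(Y)$. Then*
$$m_bm_c\int u_b(y)v_c(y)F(byc)\,dy=m_cm_b\int u_b(y)v_c(y)F(byc)\,dy.$$

*Proof.* Assume $|u_b|,|v_c|\le1$, and call the two sides $J_1(F)$ and $J_2(F)$. Both are bounded by $\|F\|_1$, so $J_1(F)-J_2(F)=\int F\varphi$ for some bounded $\varphi$. We show that $\varphi=0$.

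Define the bounded function $\Delta(y)=m_gm_h\,\varphi(gy)\varphi(yh)\varphi(gyh)$ by weak means. Invariance of $m$ gives
$$\int u_bv_c\,\Delta(byc)\,dy=m_gm_h\int\big[u_b(y)\varphi(byh)\big]\big[v_c(y)\varphi(gyc)\varphi(gyh)\big]\,dy.$$
This is the inner product of a vector depending only on $b$ with a vector depending only on $c$. By (2), $J_1(\Delta)=J_2(\Delta)$. Hence $m_gm_h\,q(g,h)=\int\varphi\Delta=0$, where
$$q(g,h)=\int\varphi(y)\varphi(gy)\varphi(yh)\varphi(gyh)\,dy.$$
By Lemma 2, also $m_hm_g\,q(g,h)=0$.

Cauchy–Schwarz gives
$$J_2(\varphi)^2\le m_cm_bm_{b'}\int u_b(y)u_{b'}(y)\,\varphi(byc)\varphi(b'yc)\,dy.$$
Consider $\Phi_{b,b'}(y)=\varphi(by)\varphi(b'y)$ in the Hilbert space with integral $m_bm_{b'}\int_Y$. By (3), the right side is an inner product with $P\Phi$, where $P$ is the invariant projection for the right action on $Y$. But
$$\|P\Phi\|^2=m_hm_bm_{b'}\,q(b'b^{-1},h)=m_hm_g\,q(g,h)=0.$$
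Thus $J_2(\varphi)=0$. Symmetrically $J_1(\varphi)=0$, and so $\int\varphi^2=0$. ∎

**Lemma 4.** *Let $G$ act on the left on a probability space $Z$, preserving the measure. For $f\in L^\infty(Z)$ and any family $(\Psi_g)$ in $L^\infty(Z)$,*
$$m_bm_c\int (f\circ c)\,\Psi_{bc}=m_cm_b\int (f\circ c)\,\Psi_{bc}.$$

*Proof.* Substitute $g=bc$ in the inner mean. The two sides become
$$m_bm_g\int(f\circ b^{-1})(\Psi_g\circ g^{-1})\qquad\text{and}\qquad m_cm_g\int(f\circ c)\Psi_g.$$
By (2) and (3), both equal $m_g\int (Pf)\Psi_g$. ∎

## 4. Splitting one variable into two

Let $W$ be a probability space. Make $\widehat W$ a bisystem by translating the adjoined variable. Throughout this section, $\Omega$ is a bisystem having $\widehat W$ as an equivariant factor. In particular, both actions fix every function on $W$.

A *coefficient* is a family
$$a(g)=\mathbb E\big(f\cdot(f'\circ g)\mid W\big),\qquad f,f'\in L^\infty(Z),$$
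where $Z$ is any extension of $W$ with a left measure-preserving action that fixes every function on $W$. The coefficients include $L^\infty(W)$. They are closed under inversion and two-sided translation of $g$. They are also closed under products, by gluing the spaces $Z$ over $W$. Let $\mathcal B$ be the factor of $\widehat W$ that they generate.

There are two ways to multiply a new variable by a point of $\Omega$.

- The space $M_1$ is obtained by adjoining $b$ to $\Omega$. Write $\gamma\in\Omega$ for the old point, $\beta\in\widehat W$ for $b$ together with $W$, and $\zeta=b\gamma\in\Omega$.
- The space $M_2$ is obtained by adjoining $c$ to $\Omega$. Write $\beta\in\Omega$ for the old point, $\gamma\in\widehat W$ for $c$ together with $W$, and $\zeta=\beta c\in\Omega$.

In both spaces, $\beta,\gamma,\zeta$ have the same image in $W$. Notation such as $\mathcal B(\beta)$ denotes the factor $\mathcal B$ pulled back through $\beta$.

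**Lemma 5.**

1. *In $M_1$, $\beta$ is conditionally independent of $(\gamma,\zeta)$ given $\mathcal B(\beta)$. In $M_2$, $\gamma$ is conditionally independent of $(\beta,\zeta)$ given $\mathcal B(\gamma)$.*
2. *The joint law of $(\mathcal B(\beta),\mathcal B(\gamma),\zeta)$ is the same in $M_1$ and $M_2$. Denote the resulting common factor by $\mathcal F$.*
3. *The factor $\mathcal F$ is generated by $\mathcal B(\beta)$ and $\zeta$, and also by $\mathcal B(\gamma)$ and $\zeta$.*

*Proof.* (1) By (4), the conditional expectation of $v(\gamma)h(\zeta)$ given $\beta$ is the family $b\mapsto\mathbb E(v\cdot(h\circ b)\mid W)$. This is a coefficient. The second assertion is symmetric.

(2) We compare the integrals of $a(\beta)a'(\gamma)h(\zeta)$, where $a,a'$ are coefficients. In either space, once the adjoined variable is fixed, the first two terms depend only on the image of $\zeta$ in $\widehat W$. We may therefore replace $h$ by $\mathbb E(h\mid\widehat W)$. By approximation, we may then assume that $h$ is a family $(h_g)$ in $L^\infty(W)$.

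After gluing over $W$, write
$$a(b)a'(c)=\mathbb E\big(f_0\,(f_1\circ b)(f_2\circ c^{-1})\mid W\big)$$
on a single space $Z$. The integrals to be compared are the two iterated means of
$$\int_Z f_0\,(f_1\circ b)(f_2\circ c^{-1})\,h_{bc}=\int_Z(f_0\circ c)\,(f_1\circ bc)\,f_2\,h_{bc}.$$
They agree by Lemma 4.

(3) Work in $M_1$, and let $a$ be a coefficient defined by $f,f'$ on $Z$. Adjoin $z$ to $Z$, and put $\phi_z=f\circ z^{-1}$. For fixed $b$, the family $z\mapsto a(b^{-1}z)$ equals
$$\mathbb E\big((f'\circ b^{-1})\,\phi\mid\widehat W\big).$$
Here we may replace $\phi$ by its conditional expectation on the factor generated by $Z$ and $\widehat W$. Approximate that function in $L^2$ by a finite sum $\sum_i e_iv_i$, with $e_i\in L^\infty(Z)$ and $v_i\in L^\infty(\widehat W)$. The resulting error is uniform in $b$. Hence $a(\gamma)=a(b^{-1}\zeta)$ is approximated in $L^2(M_1)$ by
$$\sum_i\mathbb E\big(e_i\,(f'\circ b^{-1})\mid W\big)\,v_i(\zeta).$$
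This sum is measurable with respect to $\mathcal B(\beta)$ and $\zeta$. The second assertion follows symmetrically in $M_2$. ∎

### The basic coupling

Apply this construction with $W$ a point and $\Omega=X$. Glue the factor $(\mathcal B(\beta),\gamma,\zeta)$ of $M_1$ to the factor $(\beta,\mathcal B(\gamma),\zeta)$ of $M_2$ over $\mathcal F$. We obtain a space $\Lambda$ generated by three copies $\beta,\gamma,\zeta$ of $X$. For every scalar coefficient $a$ and all $v,h\in L^\infty(X)$,
$$\int_\Lambda a(\beta)v(\gamma)h(\zeta)=m_b\,a(b)\int_Xv(b^{-1}z)h(z)\,dz,\tag{5}$$
$$\int_\Lambda v(\beta)a(\gamma)h(\zeta)=m_c\,a(c)\int_Xv(zc^{-1})h(z)\,dz.\tag{6}$$
By invariance of $m$, both laws are preserved by
$$g\cdot(\beta,\gamma,\zeta)\cdot d=(\beta g^{-1},\ g\gamma d,\ \zeta d).\tag{7}$$
These actions preserve $\mathcal F$, so they make $\Lambda$ a bisystem. Its right action fixes $\beta$.

Let $\Lambda_n$ be the bisystem obtained by gluing $n$ copies of $\Lambda$ over $\beta$. From now on, $Y$ denotes the product of countably infinitely many copies of $X$ and of each $\Lambda_n$. In particular, $Y\times Y\cong Y$.

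## 5. Coupling the two orders of two variables

A *correlation* is a function on $G^2$ of the form
$$a(z,d)=\int_YV_d(zy)\,V'_d(y)\,dy,\tag{8}$$
where $V,V'$ are edge families on $Y$. Correlations are closed under products and under two-sided translation of $z$. For fixed $d$, the function $a(\cdot,d)$ is a scalar coefficient.

Let $W$ now be a copy of $X$ in the variable $d$, and reserve $X$ for the variable $z$. Put
$$\Omega^{zd}=\widehat W\quad(\text{adjoin }z),\qquad\qquad \Omega^{dz}=\widehat X\quad(\text{adjoin }d).$$
A bounded function on $G^2$ defines a function on each space, with integrals $m_zm_d$ and $m_dm_z$ respectively. Both spaces are bisystems under translation of $z$. Let $A^{zd}$ and $A^{dz}$ be the events $\{zd\in A\}$ in these spaces.

**Proposition 6.** *There is a bisystem $\Omega$ with equivariant factors $\Omega^{zd}$ and $\Omega^{dz}$ such that:*

1. *each function of $z$ alone, each function of $d$ alone, and each correlation defines the same function on $\Omega$ through either factor;*
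2. *the event $E=A^{zd}\cap A^{dz}$ has positive measure.*

*Proof.* Let $Y^*=Y^{\mathbb N}$. Adjoin $d$ and $z$ to $Y^*$ in the two possible orders. This gives spaces $N^{zd}$ and $N^{dz}$, with integrals $m_zm_d\int_{Y^*}$ and $m_dm_z\int_{Y^*}$. They extend $\Omega^{zd}$ and $\Omega^{dz}$.

In each space, let $\mathcal P$ be the factor of $(z,y)$ and $\mathcal P'$ the factor of $(d,y)$. Both are copies of $\widehat{Y^*}$. By Lemma 3, the joint law of $(\mathcal P,\mathcal P',zyd)$ is the same in the two spaces. Call the resulting common factor $\mathcal H$, and put
$$U=\mathbb E(1_{A^{zd}}\mid\mathcal H),\qquad U'=\mathbb E(1_{A^{dz}}\mid\mathcal H).$$
We first prove that $\int UU'>0$.

*Step 1: conditional independence.* Let $Z$ range over the left measure-preserving $G$-spaces that extend the conjugation action $y\mapsto gyg^{-1}$ on $Y^*$. Let $\mathcal C\subseteq\mathcal P$ and $\mathcal C'\subseteq\mathcal P'$ be generated, respectively, by the families
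$$z\mapsto\mathbb E\big(f\,(f'\circ z)\mid Y^*\big),\qquad d\mapsto\mathbb E\big(f\,(f'\circ d^{-1})\mid Y^*\big),$$
with $f,f'\in L^\infty(Z)$. Each class of generators is closed under products, by gluing over $Y^*$.

Let $H(g,y)=t(g)F(y)$, where $t\in\{1,1_A\}$ and $F\in L^\infty(Y^*)$. On $\mathcal P'$, consider the measure-preserving action
$$g\cdot(d,y)=(gd,gyg^{-1}).$$
If $H_0(d,y)=H(d,yd)$, then $H(zd,zyd)=(H_0\circ z)(d,y)$. So in $N^{zd}$, for every $v\in L^\infty(\mathcal P')$, formula (4) shows that $\mathbb E(v\,H(zd,zyd)\mid\mathcal P)$ is a generator of $\mathcal C$. Thus
$$\mathcal P\text{ is independent of }(\mathcal P',zyd,A^{zd})\text{ given }\mathcal C\quad\text{in }N^{zd}.\tag{9}$$

Similarly, let $G$ act on $\mathcal P$ by $g\cdot(z,y)=(zg^{-1},gyg^{-1})$, and put $H_1(z,y)=H(z,zy)$. Then $H(zd,zyd)=(H_1\circ d^{-1})(z,y)$. Thus
$$\mathcal P'\text{ is independent of }(\mathcal P,zyd,A^{dz})\text{ given }\mathcal C'\quad\text{in }N^{dz}.\tag{10}$$

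*Step 2: a common conditional expectation.* Multiply a generator of $\mathcal C$, a generator of $\mathcal C'$, and $H(zd,zyd)$. After gluing over $Y^*$, the integral of this product in either space is the corresponding iterated mean of
$$\int_Z f_0(x)f_1(zx)f_2(d^{-1}x)\,H(zd,zyd)\,dx,$$
where $y$ is the image of $x$. Substituting $dx$ for $x$ replaces $y$ by $dyd^{-1}$. The integral becomes
$$\int_Z(f_0\circ d)\,\Psi_{zd},\qquad \Psi_g(x)=f_1(gx)f_2(x)H(g,gy).$$
Its two iterated means agree by Lemma 4. Hence, if $\mathcal G\subseteq\mathcal H$ is generated by $\mathcal C$, $\mathcal C'$ and $zyd$, then
$$\mathbb E(U\mid\mathcal G)=\mathbb E(U'\mid\mathcal G).$$

By (9), $U$ is $\mathcal G\vee\mathcal P'$-measurable. By (10), $U'$ is $\mathcal G\vee\mathcal P$-measurable. By (9) again, $\mathcal P$ and $\mathcal P'$ are independent given $\mathcal G$. Therefore
$$\int UU'=\int\mathbb E(U\mid\mathcal G)^2\ge m(1_A)^2>0.\tag{11}$$

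*Step 3: removing $y$.* Write $y=(y_i)\in Y^{\mathbb N}$. For a correlation (8), the functions
$$\frac1n\sum_{i=1}^nV_d(zy_i)V'_d(y_i)$$
are built from $y$, $zy$, $yd$ and $zyd$. They are therefore the same $\mathcal H$-measurable functions in both spaces. Their distance from $a(z,d)$ in $L^2(Y^*)$ is $O(n^{-1/2})$, uniformly in $z,d$. So $a$ is also the same $\mathcal H$-measurable function in both spaces.

Consequently the correlations, the functions of $z$, and the functions of $d$ generate a common equivariant factor $\mathcal O\subseteq\mathcal H$ of $\Omega^{zd}$ and $\Omega^{dz}$. Let $\Omega$ be the result of gluing these two spaces over $\mathcal O$. The first assertion holds by construction. The measure of $E$ is
$$\int\mathbb E(U\mid\mathcal O)\,\mathbb E(U'\mid\mathcal O),$$
which is positive by (1) and (11). ∎

## 6. The coupling for three variables

Apply Section 4 to the bisystem $\Omega$ of Proposition 6 and its factor $\widehat W=\Omega^{zd}$. From now on, $\mathcal B$, $M_1$, $M_2$ and $\mathcal F$ refer to this application. In $M_1$ the outermost mean is over $b$, and in $M_2$ it is over $c$.

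Let $M_3$ be obtained by adjoining $d$ to $\Lambda$. Together with $d$, each of the three copies of $X$ in $\Lambda$ gives a map $M_3\to\Omega^{dz}$. We again call these maps $\beta,\gamma,\zeta$.

We need three factors of $\Omega^{dz}$, and hence of $\Omega$.

- $\mathcal T$ is generated by $W$ and the correlations.
- $\mathcal R$ is generated by $W$ and the edge families on $X$.
- $\mathcal K$ is generated by $W$ and the families
$$\kappa_d=\mathbb E_{\Lambda_n}(K_d\mid\beta)\in L^\infty(X),\tag{12}$$
where $n\ge1$ and $K$ is an edge family on $\Lambda_n$.

The families (12) are closed under products, by passing from $\Lambda_n$ and $\Lambda_{n'}$ to $\Lambda_{n+n'}$. Both $\mathcal R$ and $\mathcal K$ contain $X$. The factor $\mathcal R$ is invariant under left translation of $z$. By (7), $\mathcal K$ is invariant under right translation of $z$.

By Proposition 6, $\mathcal T$ is also a factor of $\Omega^{zd}$. Moreover $\mathcal T\subseteq\mathcal B$, because (8) is the coefficient $\mathbb E(V'\,(V\circ z)\mid W)$ on $\widehat Y$.

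**Lemma 7.**

1. *The joint law of $\big(\mathcal T(\beta),(\mathcal R\vee\mathcal T)(\gamma),\Omega^{dz}(\zeta)\big)$ is the same in $M_1$ and $M_3$.*
2. *The joint law of $\big((\mathcal K\vee\mathcal T)(\beta),\mathcal T(\gamma),\Omega^{dz}(\zeta)\big)$ is the same in $M_2$ and $M_3$.*

*Proof.* Take correlations
$$a(g,d)=\int V_d(gy)V'_d(y)\,dy,\qquad a'(g,d)=\int U_d(gy')U'_d(y')\,dy',$$
and a family $(h_d)$ in $L^\infty(X)$. Test functions from $W$ can be absorbed into $h$.

(1) Let $v$ be an edge family on $X$, and put
$$I(b,d)=a(b,d)\int_Xv_d(b^{-1}z)\,a'(b^{-1}z,d)\,h_d(z)\,dz.$$
The integral of $a(\beta)(va')(\gamma)h(\zeta)$ in $M_1$ is $m_bm_dI(b,d)$. By (5), its integral in $M_3$ is $m_dm_bI(b,d)$.

On the bisystem $X\times Y\times Y$, consider the edge family $\Theta_d=v_d\otimes V'_d\otimes U_d$ and the functionals
$$\lambda_d(\Phi)=\int\Phi(z,y,y')\,h_d(z)\,V_d(y)\,U'_d(z^{-1}y').$$
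This integral is over $\widehat{Y\times Y}$, with adjoined variable $z$, which has $X\times Y\times Y$ as a factor. The functionals are uniformly bounded on $L^2$, and $I(b,d)=\lambda_d(\Theta_d\circ b^{-1})$. Lemma 2 applies.

(2) Let $\kappa$ be as in (12), and put
$$I'(c,d)=a'(c,d)\int_X\kappa_d(zc^{-1})\,a(zc^{-1},d)\,h_d(z)\,dz.$$
The integral of $(\kappa a)(\beta)a'(\gamma)h(\zeta)$ in $M_2$ is $m_cm_dI'(c,d)$. By (6), its integral in $M_3$ is $m_dm_cI'(c,d)$.

On $\Lambda_n\times Y\times Y$, take the edge family $\Theta_d=K_d\otimes V'_d\otimes U_d$. Write $\Phi^\flat$ for the conditional expectation of $\Phi$ given $(\beta,y,y')$, viewed as a function on $X\times Y\times Y$. Put
$$\lambda_d(\Phi)=\int\Phi^\flat(z,y,y')\,h_d(z)\,V_d(zy)\,U'_d(y'),$$
again integrating over $\widehat{Y\times Y}$. By (7), $\mathbb E(K_d\circ c\mid\beta)(z)=\kappa_d(zc^{-1})$. Hence $I'(c,d)=\lambda_d(\Theta_d\circ c)$, and Lemma 2 applies. ∎

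Let $\mathcal F_0\subseteq\mathcal F$ be generated by $\mathcal T(\beta)$, $\mathcal T(\gamma)$ and $\Omega^{dz}(\zeta)$. By Lemma 7, it is a common factor of $M_1$, $M_2$ and $M_3$.

**Lemma 8.** *Given $\mathcal F_0$, the factor $\mathcal F$ is conditionally independent of $\mathcal R(\gamma)$ in $M_1$, and of $\mathcal K(\beta)$ in $M_2$.*

*Proof.* Work first in $M_1$. Let $v\in L^\infty(\mathcal R)$, let $h\in L^\infty(\Omega)$, and let $u$ be a family in $L^\infty(W)$. Then
$$\int u(\beta)h(\zeta)v(\gamma)=m_b\int_W u_b\ \mathbb E\big(h\,(v\circ b^{-1})\mid W\big).\tag{13}$$
Since $\mathcal R$ is left-invariant and contains $W$, we may replace $h$ by $\mathbb E(h\mid\mathcal R)$.

For $h,v\in L^\infty(\mathcal R)$,$$\text{the family } b\mapsto\mathbb E\big(h\,(v\circ b^{-1})\mid W\big)\text{ is }\mathcal T\text{-measurable}.\tag{14}$$
Indeed, it is a correlation when $h,v$ are edge families. The general case follows by $L^\infty(W)$-linearity and $L^2$ approximation, which is uniform in $b$. We may therefore also replace $u$ by $\mathbb E(u\mid\mathcal T)$ in (13).

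Taking $v=1$ in (13) shows that $\beta$ and $\zeta$ are independent given $W$. So the two replacements amount to conditioning $u(\beta)h(\zeta)$ on $\mathcal T(\beta)\vee\mathcal R(\zeta)$. It follows that $\mathbb E(v(\gamma)\mid\beta,\zeta)$ is measurable with respect to $\mathcal T(\beta)\vee\mathcal R(\zeta)\subseteq\mathcal F_0$. By Lemma 5(3), $\mathcal F$ lies in the factor generated by $\beta$ and $\zeta$. This proves the first assertion.

For the second, exchange the roles of $\beta$ and $\gamma$, and use $\mathcal K$ and right translations. Only the analogue of (14) needs checking. If $\kappa,\kappa'$ arise in (12) from $K,K'$, then
$$\int_X\kappa_d(zc^{-1})\kappa'_d(z)\,dz=\int_{\Lambda_{n+n'}}\big((K_d\otimes1)\circ c\big)\,(1\otimes K'_d),$$
which is a correlation. ∎

**Proposition 9.** *There is a probability space $Q$ with three measure-preserving maps $\beta,\gamma,\zeta:Q\to\Omega$, having the same image in $W$, such that:*

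- **(Q1)** *$(\mathcal B(\beta),\gamma,\zeta)$ has the same joint law as in $M_1$;*
- **(Q2)** *$(\beta,\mathcal B(\gamma),\zeta)$ has the same joint law as in $M_2$;*
- **(Q3)** *$(\mathcal K(\beta),\mathcal R(\gamma),\Omega^{dz}(\zeta))$ has the same joint law as in $M_3$.*

*Proof.* Glue $\mathcal F$ to the factor $\mathcal F_0\vee\mathcal K(\beta)\vee\mathcal R(\gamma)$ of $M_3$ over $\mathcal F_0$. By Lemmas 7 and 8, in the resulting space $(\mathcal F,\mathcal R(\gamma))$ has its joint law from $M_1$, and $(\mathcal F,\mathcal K(\beta))$ has its joint law from $M_2$.

We can therefore glue on the factor $(\mathcal B(\beta),\gamma,\zeta)$ of $M_1$ over $\mathcal F\vee\mathcal R(\gamma)$. Finally, glue on the factor $(\beta,\mathcal B(\gamma),\zeta)$ of $M_2$ over $\mathcal F\vee\mathcal K(\beta)$. Each step preserves the laws already constructed. ∎

## 7. Proof of Theorem 1

For finite $D\subseteq G$, define the event
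$$E_D=E\cap\{z:zD\subseteq A\}\quad\text{in }\Omega.$$
For $g\in G$, let $W_D(g)$ be the event $\{d:gd\in A\}$ in $W$ if $gD\subseteq A$, and the empty event otherwise. For finite $B,C,D\subseteq G$, define the following event in $Q$:
$$\Sigma(B,C,D)=\{\zeta\in E_D\}\ \cap\bigcap_{c\in C}\{\beta c\in E_D\}\ \cap\bigcap_{b\in B}\{b\gamma\in E_D\}\ \cap\bigcap_{b\in B,\,c\in C}W_D(bc).$$

Call $(B,C,D)$ *good* if this event has positive measure. A good triple satisfies $BCD\subseteq A$. The triple $(\emptyset,\emptyset,\emptyset)$ is good by Proposition 6.

Fix a good triple, and write $\Sigma=\Sigma(B,C,D)$. We show that each of its three sets can be enlarged.

**Enlarging $B$.** Let $u_b\in L^\infty(W)$ be the indicator of $\bigcap_{c\in C}W_D(bc)$, and regard $u=(u_b)$ as a function on $\Omega^{zd}$. The conditions $\beta c\in E_D$ give $u(\beta)=1$ on $\Sigma$. Write $\psi(\gamma)=\mathbb E_Q(1_\Sigma\mid\gamma)$. By Lemma 5(1) and (Q1),
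$$\begin{aligned}
m_b\,Q\big(\Sigma(B\cup\{b\},C,D)\big)
&=\int_{M_1}u(\beta)\,\psi(\gamma)\,1_{E_D}(\zeta)\\
&=\int_Q\mathbb E(u\mid\mathcal B)(\beta)\,\psi(\gamma)\,1_{E_D}(\zeta).
\end{aligned}$$
The last integrand is nonnegative. By (1), it is positive almost everywhere on $\Sigma$. So the mean is positive.

**Enlarging $C$.** Let $u_c$ be the indicator of $\bigcap_{b\in B}W_D(bc)$, and put $\psi(\beta)=\mathbb E_Q(1_\Sigma\mid\beta)$. Now $u(\gamma)=1$ on $\Sigma$. Lemma 5(1) and (Q2) give, in the same way,
$$m_c\,Q\big(\Sigma(B,C\cup\{c\},D)\big)=\int_Q\psi(\beta)\,\mathbb E(u\mid\mathcal B)(\gamma)\,1_{E_D}(\zeta)>0.$$

**Enlarging $D$.** By (Q3), the images of $\beta,\gamma,\zeta$ in $X$ have joint law $\Lambda$. Let $\psi\in L^\infty(\Lambda)$ be the conditional expectation of $1_\Sigma$ given these images. Put
$$u_d(z)=1[\,zCd\subseteq A\text{ and }BCd\subseteq A\,],$$
$$K_d=\psi\cdot1[\,\zeta d\in A\text{ and }B\gamma d\subseteq A\,].$$
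Regard $u$ as a function on $\Omega^{dz}$. By (7), $K$ is an edge family on $\Lambda$. So $\kappa_d=\mathbb E_\Lambda(K_d\mid\beta)$ defines a $\mathcal K$-measurable function, and
$$\begin{aligned}
m_d\,Q\big(\Sigma(B,C,D\cup\{d\})\big)
&=m_d\int_\Lambda u_d(\beta)K_d=\int_{\Omega^{dz}}u\,\kappa\\
&=\int_{\Omega^{dz}}\mathbb E(u\mid\mathcal K)\,\kappa
=\int_{M_3}\mathbb E(u\mid\mathcal K)(\beta)\,K.
\end{aligned}$$
On $M_3$, the function $K$ is measurable with respect to $X(\beta)\vee\mathcal R(\gamma)\vee\mathcal R(\zeta)$. By (Q3), the last integral can therefore be computed in $Q$.

On $\Sigma$, the points $\zeta$, $\beta c$ and $b\gamma$ lie in $A^{dz}$ and the events $W_D(bc)$ hold, for all $b\in B$ and $c\in C$. Hence $u(\beta)=1$ and $K=\psi>0$ almost everywhere on $\Sigma$. By (1), the mean is positive.

In each of the three cases, the elements that can be added while keeping the triple good form a set of positive mean, and hence an infinite set. Add new elements to $B$, $C$ and $D$ in turn. The three unions are infinite, and their product lies in $A$. ∎

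## 8. Scope of the result

**One-sided density does not suffice.** The one-sided variant is raised in [10, Question 5.20] and in [2]. An elementary example shows that it fails already for two factors.

Let $G$ be a countably infinite amenable group in which every nontrivial conjugacy class is infinite, such as the lamplighter group. Enumerate $G\setminus\{e\}$ as $g_1,g_2,\dots$, and take a left Følner sequence $(\Phi_n)$. Choose $A_n=\Phi_ns_n$ inductively so that
$$A_ng_j^{\pm1}\cap A_i=\emptyset\qquad(i,j\le n).$$
The conditions with $i<n$ exclude finitely many $s_n$. Those with $i=n$ say that $s_ng_js_n^{-1}\notin\Phi_n^{-1}\Phi_n$, and so exclude finitely many cosets of centralizers of infinite index. By B. H. Neumann's lemma, finitely many cosets of subgroups of infinite index cannot cover a group. Hence $s_n$ exists.

The set $A=\bigcup_nA_n$ has density one along the left Følner sequence $(A_n)$, and $A\cap Ag$ is finite for every $g\ne e$. If $Bc\cup Bc'\subseteq A$ with $c\ne c'$, then $Bc'\subseteq A\cap Ac^{-1}c'$. So $B$ is finite.

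**Four or more factors.** Our proof uses that $d$ acts on both $\gamma$ and $\zeta$ by a single measure-preserving right translation. With a fourth factor, previously chosen elements would stand between these points and $d$. The resulting functions need not be edge families, so Lemma 2 does not apply. That case remains open.
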